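# The sharp range and sharp stability for the isoperimetric problem with weights $|x|^k x_N^\alpha$ and $|x|^l x_N^\alpha$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alvino, Brock, Chiacchio, Mercaldo and Posteraro gave sufficient conditions, and different necessary conditions, for half-balls to be isoperimetric in $\mathbb R^N_+$ with perimeter weight $|x|^kx_N^\alpha$ and volume weight $|x|^lx_N^\alpha$. We close the gap for every real $\alpha>0$. We prove the inequality in all convex cones with concave homogeneous weights, and with a remainder term. The optimal remainder is quadratic in the asymmetry, except on the symmetry-breaking curve, where it is quartic. The quartic estimate is new also for radial weights on $\mathbb R^N$.

## 1. Introduction

### Setting

Let $\Sigma\subset\mathbb R^N$, $N\ge2$, be a nonempty open convex cone, possibly $\mathbb R^N$. Assume one of the following:

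- $\alpha=0$ and $w\equiv1$;
- $\alpha>0$, $w:\Sigma\to(0,\infty)$ is homogeneous of degree $\alpha$, and $w^{1/\alpha}$ is concave.

The main example, studied in [1], is $\Sigma=\mathbb R^N_+$ with $w=x_N^\alpha$. Throughout, we write
$$D=N+\alpha,\qquad m=D-1,\qquad a=k+D-1,\qquad b=l+D,\qquad \beta=b-a,$$
and assume $D>2$, $a>0$ and $b>0$. For measurable $E\subset\Sigma$ put
$$V(E)=\int_E|x|^lw\,dx,\qquad P(E)=\int_{\partial^*E\cap(\Sigma\setminus\{0\})}|x|^kw\,d\mathcal H^{N-1},$$
with $P(E)=\infty$ unless $E$ has locally finite perimeter in $\Sigma\setminus\{0\}$. If $0<V(E)<\infty$, let $E^\star=B_R\cap\Sigma$ with $V(E^\star)=V(E)$. Set
$$\mathcal A(E)=\frac{V(E\,\Delta\,E^\star)}{V(E)},\qquad \mathcal I(k,l)=\inf_E\frac{P(E)}{P(E^\star)},\qquad Z=\int_{\Sigma\cap\mathbb S^{N-1}}w\,d\mathcal H^{N-1}.$$
Finally, define
$$l_*(k)=\begin{cases}\dfrac{kD}{D-1},&k\le0,\\[2mm] k-\dfrac{k}{k+D-1},&k\ge0.\end{cases}$$
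The condition $l\le l_*(k)$ is equivalent to $b\le b_*:=a+\min\{a/m,\,m/a\}$.

### Previous results

For the half-space with $w=x_N^\alpha$, it is shown in [1, Section 4] that $\mathcal I(k,l)=1$ requires $l\le l_*(k)$. The main theorem of [1] proves the converse for $k\le0$. For $k>0$ it requires
$$l\le l_1(k):=\frac{a^3}{a^2-m^2/D}-D,$$
and $l_1(k)<l_*(k)$ for every $k>0$. For example, $N=2$, $\alpha=\frac12$, $k=1$ give $l_1\approx0.42$ and $l_*=0.6$.

For $\Sigma=\mathbb R^N$ and $w\equiv1$, sufficiency of $l\le l_*(k)$ was conjectured in [2]. The argument of [11] assumes convexity of a generating curve. McGillivray [16] proved the conjecture for $N=2$. Fan, Li and Zhang [13] recently proved it for $N\ge3$, with uniqueness, using Jacobi fields and Bochner's formula on $\mathbb S^{N-1}$. Their theorem also yields the half-space inequality when $\alpha$ is an *integer*, by writing $x_N=|y|$ with $y\in\mathbb R^{\alpha+1}$. This device is unavailable for other $\alpha$.

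For general $(\Sigma,w)$ and $k=l=0$, the inequality is due to Cabré, Ros-Oton and Serra [5]. Its equality cases and quadratic stability are in [10]. For $w\equiv 1$, $l=0$ and certain convex radial perimeter weights, quadratic stability is in [4]. I know of no earlier stability estimate on the curve $l=l_*(k)$, $k>0$, where the second variation degenerates. Frank and Peteranderl [14] proved a quartic estimate in the analogous situation for the $L^2$ Caffarelli–Kohn–Nirenberg inequality.

### New results

**Theorem A.** *Let $l\le l_*(k)$. Every $E\subset\Sigma$ with $0<V(E)<\infty$ satisfies*
$$P(E)\ge P(E^\star)=Z^{1-a/b}\,\big(bV(E)\big)^{a/b}.\tag{1.1}$$
*If moreover $(k,l)\ne(0,0)$, there is $c>0$, depending only on $k,l,D$, such that*
$$\frac{P(E)}{P(E^\star)}-1\ \ge\ \begin{cases}c\,\mathcal A(E)^4&\text{if }k>0\text{ and }l=l_*(k),\\ c\,\mathcal A(E)^2&\text{otherwise.}\end{cases}\tag{1.2}$$
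*In particular, for $(k,l)\ne(0,0)$ equality holds in (1.1) only if $E=E^\star$ up to a null set.*

**Theorem B.** *Suppose $\Sigma$ contains a line, as $\mathbb R^N_+$ and $\mathbb R^N$ do.*

1. *$\mathcal I(k,l)=1$ if and only if $l\le l_*(k)$.*
2. *The exponents in (1.2) cannot be lowered.*
3. *For $k>0$ there are $c,C>0$ such that, for all sufficiently small $l-l_*(k)>0$,*
$$c\,(l-l_*(k))^2\le1-\mathcal I(k,l)\le C\,(l-l_*(k))^2 .$$

These theorems determine exactly when half-balls solve the problem of [1], for all real $\alpha>0$. They go beyond [13] in two ways. They cover non-integer $\alpha$ and general cones and weights. Also, the quartic estimate and Theorem B(3) are new in the setting of [13] itself. For cones containing no line, such as the orthant of [1, Theorem 7.4], Theorem A enlarges the known range, but we do not claim that the new range is optimal.

**Corollary C.** *Let $1<p<q<\infty$, $p'=p/(p-1)$, $n:=(1/p-1/q)^{-1}\ge D$ and $\tau>0$. If*
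$$\tau^2\Big(\frac qp-1\Big)\Big(1+\frac q{p'}\Big)\le D-1,\tag{1.3}$$
*then the infimum of*
$$\mathcal Q(f)=\frac{\int_\Sigma|\nabla f|^p|x|^{p\tau+p-D}w\,dx}{\big(\int_\Sigma|f|^q|x|^{q\tau-D}w\,dx\big)^{p/q}}$$
*over Lipschitz functions with compact support in $\mathbb R^N\setminus\{0\}$ equals the value of $\mathcal Q$ at $(1+|x|^{p'\tau(q/p-1)})^{1-n/p}$. If $\Sigma$ contains a line and (1.3) fails, the infimum is strictly smaller.*

This sharpens [1, Theorem 7.3]. On $\mathbb R^N$ with $w\equiv1$, the result is due to [12] for $p=2$ and to [6, 13] for $p<N$. For monomial weights with at least one zero exponent, $p=2$ and $n>4$, the sharp constant is due to Pagliarin [20].

### Method

The Lévy–Gromov inequality reduces the problem to a planar one in which the dimension $m$ is a real parameter. This kind of symmetrization is classical; see [19]. As in Chambers' work [9], we then compare the two principal curvatures along a generating curve. The key step is a pair of monotonicity formulas, (4.2) and (4.3).

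These formulas also control minimizers slightly *beyond* the threshold. The resulting bound on the optimal constant implies the quartic estimate *at* the threshold.

Below, $c$ and $C$ denote positive constants that may change from line to line.

## 2. Reduction to one variable

Let $\nu=c_m\sin^{m-1}\phi\,d\phi$ be normalized to a probability measure on $(0,\pi)$. Put $F(\phi)=\nu((0,\phi))$ and $J=F'\circ F^{-1}$. Since $m>1$, the function $J$ is continuous on $[0,1]$ and comparable to $\min\{v,1-v\}^{1-1/m}$. Hence
$$v(1-v)\le Cv^{1/m}J(v)\qquad(0\le v\le1).\tag{2.1}$$
Let $M=\Sigma\cap\mathbb S^{N-1}$ and $\sigma=Z^{-1}w\,\mathcal H^{N-1}|_M$. Write $\operatorname{Per}_\sigma$ for the perimeter relative to $M$ with weight $w/Z$.

**Lemma 2.1.** *Every measurable $B\subset M$ satisfies $\operatorname{Per}_\sigma(B)\ge J(\sigma(B))$.*

*Proof.* We use the Lévy–Gromov inequality with real dimension $m>1$: in an essentially non-branching $CD(m-1,m)$ probability space, a set of measure $v$ has perimeter at least $J(v)$. See [17, 7], and [8] for the formulation with perimeter. It applies to a compact geodesically convex domain in the sphere with a smooth positive density whose $m$-dimensional Bakry–Émery tensor is at least $m-1$.

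For $\alpha=0$ this tensor is $(N-2)\mathrm{Id}=(m-1)\mathrm{Id}$. For $\alpha>0$ let $g=w^{1/\alpha}$, and first suppose $g$ is smooth. Concavity and homogeneity give $\nabla^2g+g\,\mathrm{Id}\le0$ on $M$. So the tensor satisfies
$$(N-2)\mathrm{Id}-\alpha\,\nabla^2g/g\ \ge\ (m-1)\mathrm{Id}.$$
Thus, for every compact convex domain $K\subset M$,
$$\operatorname{Per}_\sigma(B;\operatorname{int}K)\ge\sigma(K)\,J\big(\sigma(B\cap K)/\sigma(K)\big).$$
For nonsmooth $g$, average $g$ over rotations close to the identity, using a smooth kernel. Near the cone over $K$ this gives smooth, concave, 1-homogeneous functions converging to $g$ uniformly on $K$. So the last inequality persists. Finally let $K\uparrow M$, taking $K=M$ if $\Sigma=\mathbb R^N$. ∎

Let $\mathcal X$ be the set of $v\in BV_{\rm loc}(\mathbb R;[0,1])$ with $v(+\infty)=0$. Let $\pi_v$ be the total variation of the $\mathbb R^2$-valued measure $(J(v)\,dt,\,Dv)$. Define
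$$\mathcal P(v;I)=\int_Ie^{at}\,d\pi_v,\qquad \mathcal P(v)=\mathcal P(v;\mathbb R),\qquad \mathcal V_b(v)=b\int_{\mathbb R}e^{bt}v\,dt,$$
$$S(a,b)=\inf\{\mathcal P(v):v\in\mathcal X,\ \mathcal V_b(v)=1\}.$$
The step function $\chi_T=1_{(-\infty,T)}$ has $\mathcal P=e^{aT}$ and $\mathcal V_b=e^{bT}$. Hence $S(a,b)\le1$. Since $v(+\infty)=0$,
$$e^{aT}v(T\pm)\le\mathcal P(v;[T,\infty)).\tag{2.2}$$
In particular $\mathcal P(v\chi_T)\le\mathcal P(v)$. By translation, truncation and monotone convergence,
$$\mathcal P(v)\ge S(a,b)\,\mathcal V_b(v)^{a/b}\qquad\text{for all }v\in\mathcal X.\tag{2.3}$$

Write $x=e^t\theta$ with $\theta\in M$. For $E\subset\Sigma$, let $E_t=\{\theta:e^t\theta\in E\}$ and $v_E(t)=\sigma(E_t)$. Then $bV(E)=Z\,\mathcal V_b(v_E)$.

We call $\Sigma=\mathbb R^2_+$, $w=x_2^{m-1}$ the *model*. In the coordinates $(t,\phi)$ it is the strip $\mathbb R\times(0,\pi)$. Up to the factor $Z$, its perimeter density is $e^{at}F'(\phi)$ and its volume density is $e^{bt}F'(\phi)$.

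**Lemma 2.2.** *If $P(E)$ and $V(E)$ are finite, then $v_E\in\mathcal X$ and $P(E)\ge Z\,\mathcal P(v_E)$. Conversely, for $v\in\mathcal X$, the subset $E_v=\{F(\phi)<v(t)\}$ of the model satisfies $P(E_v)\le Z\,\mathcal P(v)$.*

*Proof.* Give $\mathbb R\times M$ the product metric. Let $\mathfrak p=Z^{-1}w(\theta)|D1_E|$, and let $(n_t,n_\theta)$ be the unit normal of $E$. Then $P(E)=Z\int e^{at}d\mathfrak p$. Let $\mathfrak p_1$ and $\mathfrak p_2$ be the projections to $\mathbb R$ of $|n_\theta|\mathfrak p$ and $|n_t|\mathfrak p$.

The slicing formula [15, Chapter 18] and Lemma 2.1 give
$$\mathfrak p_1=\operatorname{Per}_\sigma(E_t)\,dt\ge J(v_E)\,dt.$$
Testing $D1_E$ with the fields $\zeta(t)\eta(\theta)w(\theta)\partial_t$, for compactly supported $\eta\uparrow1$, gives $|Dv_E|\le\mathfrak p_2$. Together with $V(E)<\infty$, this shows $v_E\in\mathcal X$. For Borel functions $g_1,g_2\ge0$ of $t$ with $g_1^2+g_2^2\le1$,
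$$\int e^{at}(g_1\,d\mathfrak p_1+g_2\,d\mathfrak p_2)\le\int e^{at}\,d\mathfrak p .$$
Taking the supremum over $g_1,g_2$ proves the first claim.

If $v$ is smooth with values in $(0,1)$, the weighted length of $\partial E_v$ over an interval $I$ is exactly $Z\,\mathcal P(v;I)$. In general, take mollifiers $\rho_j$ and put $v_j=(1-2/j)\,v*\rho_j+1/j$. Then $J(v_j)-J(v)*\rho_j\to0$ in $L^1_{\rm loc}$. Jensen's inequality therefore gives $\limsup\mathcal P(v_j;I)\le\mathcal P(v)$ for bounded $I$. Lower semicontinuity of perimeter proves the second claim. ∎

## 3. Minimizers of the reduced problem

In Sections 3–5 we assume $0<\beta<a/m$. A *minimizer* is a function $v\in\mathcal X$ with $\mathcal V_b(v)=1$ and $\mathcal P(v)=S(a,b)$.

**Lemma 3.1.** *Let $b_j\to b$, $\mathcal V_{b_j}(v_j)=1$ and $\mathcal P(v_j)\le2$. Then a subsequence converges a.e. to some $v\in\mathcal X$ with $\mathcal V_b(v)=1$, and $\mathcal P(v;I)\le\liminf\mathcal P(v_j;I)$ for every open $I$. In particular, minimizers exist and $S(a,b)>0$.*

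*Proof.* Local $BV$ compactness gives a limit $v$. The measures $(J(v_j)dt,Dv_j)$ converge locally weakly, which gives the lower semicontinuity.

By (2.2), $v_j\le2e^{-at}$, so $v\in\mathcal X$. By (2.1), for large $R$ and $j$,
$$\int_R^\infty e^{b_jt}v_j\,dt\le Ce^{-(a+a/m-b_j)R}\int_R^\infty e^{at}J(v_j)\,dt\le Ce^{-cR}.$$
The tails at $-\infty$ are uniformly small because $v_j\le1$. Hence $\mathcal V_b(v)=1$. Finally, $\mathcal P(v)>0$ by (2.2). ∎

**Proposition 3.2.** *Let $v\neq\chi_0$ be a minimizer and put $H=aS(a,b)$. There are $-\infty\le t_-<t_+<\infty$ and a smooth function $\Phi:(t_-,t_+)\to(0,\pi)$ with the following properties.*

1. *$v=F(\Phi)$ on $(t_-,t_+)$, $\Phi(t_+-)=0$, and $v=0$ on $(t_+,\infty)$.*
2. *If $t_->-\infty$, then $\Phi(t_-+)\in\{0,\pi\}$ and $v=F(\Phi(t_-+))$ on $(-\infty,t_-)$.*
3. *Parametrize the graph of $\Phi$ by Euclidean arclength, with $t$ decreasing, and denote the derivative by a dot. For a smooth angle $\psi\in(0,\pi)$,*
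$$\dot t=-\sin\psi,\qquad\dot\phi=\cos\psi,\qquad\dot\psi=He^{\beta t}-a\cos\psi-(m-1)\cot\phi\,\sin\psi.\tag{3.1}$$
4. *$\psi\to0$ at the initial end $t\to t_+$.*

*Moreover, for every $T$,*
$$\mathcal P(v;(-\infty,T])\le e^{aT}\big(1-v(T+)\big).\tag{3.2}$$

*Proof.* **Two comparisons.** The function $\max\{v,\chi_T\}$ has at least the volume of $v$. Applying (2.3) to it gives (3.2), with strict inequality unless $v=1$ on $(-\infty,T)$. Therefore:

(F) If $v(T-)=1$ or $v(T+)=1$, then $v=1$ on $(-\infty,T)$.

If $v(T-)=0$ or $v(T+)=0$, then $\mathcal P(v)=\mathcal P(v\chi_T)+\mathcal P(v(1-\chi_T))$. Since $x\mapsto x^{a/b}$ is strictly subadditive, (2.3) gives:

(S) If $v(T-)=0$ or $v(T+)=0$, then $v$ vanishes on one side of $T$.

**Regularity.** By Lemma 2.2, $E_v$ minimizes $P/V^{a/b}$ among all subsets of the model. So it is an isoperimetric region in the open strip for the metric $e^{2\beta t}(dt^2+d\phi^2)$ and the smooth positive density $e^{(a-\beta)t}F'(\phi)$. In dimension less than 8, such a region has smooth boundary [18, Corollary 3.8 and Remark 3.10]. Thus, after a modification on a null set, $\partial E_v$ is a nonempty smooth embedded one-dimensional manifold, relatively closed in the open strip.

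Write its outer normal as $(n_t,n_\phi)=(\cos\psi,\sin\psi)$ and its tangent as $(-\sin\psi,\cos\psi)$. The curvature is $\dot\psi$, and the first variation of $P/V^{a/b}$ gives (3.1). Since $1_{E_v}$ is nonincreasing in $\phi$, we may take $\psi\in[0,\pi]$.

Fix a component of the boundary. Suppose $\sin\psi=0$ at one of its points, where $t=T$. Then $\dot\psi=0$ there, so $\psi=0$ and $He^{\beta T}=a$. By uniqueness for (3.1), the component is $\{T\}\times(0,\pi)$. Then $v(T-)=1$ and $v(T+)=0$, so (F) and (S) give $v=\chi_T=\chi_0$. This case was excluded.

Hence $0<\psi<\pi$. The component is the graph of a function $\Phi$ on an interval $(t_-,t_+)$, and $v=F(\Phi)$ there. Since the graph is relatively closed in the strip, $\Phi$ tends to $0$ or $\pi$ at each finite endpoint. Along the graph,
$$\frac{d\Phi}{dt}=-\cot\psi,\qquad\frac{d\cos\psi}{dt}=He^{\beta t}-a\cos\psi-(m-1)\cot\Phi\,\sin\psi.\tag{3.3}$$

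**The ends.** Suppose $t_+=\infty$. By (2.2), $\Phi\le Ce^{-at/m}$. Since $a/m>\beta$, for large $t$ we have $d\cos\psi/dt\le-1$ whenever $|\cos\psi|\le\frac12$. So eventually $|\cos\psi|\ge\frac12$. Then $d\Phi/dt$ has constant sign and modulus at least $\frac12$, which is impossible. Thus $t_+<\infty$.

By (F), $\Phi(t_+-)\ne\pi$. Statements 1 and 2 now follow from (F) and (S).

Near $t_+$, the last term in the second equation of (3.3) has a fixed sign and the other terms are bounded. Since $\cos\psi$ is bounded, $\cot\Phi\sin\psi$ is integrable there, and $\psi$ has a limit. A limit in $(0,\pi)$ would give $\Phi\le C(t_+-t)$, contradicting integrability. The limit $\pi$ would make $\Phi$ increasing near $t_+$, although $\Phi>0$ and $\Phi\to0$. So the limit is $0$. ∎

## 4. Two monotonicity formulas and rigidity

Along the curve of Proposition 3.2, define
$$h=He^{\beta t}-a\cos\psi,\qquad\mu=\cot\phi\,\sin\psi,\qquad\xi=\dot\psi-\mu=h-m\mu .$$
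For integer $m$, the quantity $\xi$ is the difference of the two principal curvatures of the hypersurface of revolution in $\mathbb R\times\mathbb S^m$. Put
$$\lambda=a-\beta,\qquad\gamma=a-m\beta,\qquad\varepsilon=a\beta-m.$$
Then $\gamma>0$ and $\lambda-\gamma=(m-1)\beta>0$. From (3.1),
$$\dot h=\sin\psi\,(a\dot\psi-\beta h-a\beta\cos\psi),\qquad\dot\mu=\xi\cot\phi\cos\psi-\sin\psi\cos\psi .$$
Since $a\dot\psi-\beta h=\lambda\xi+\gamma\mu$, we obtain
$$\frac d{ds}\big(\xi\sin^m\phi\big)=\sin^m\phi\,\sin\psi\,(\lambda\xi+\gamma\mu-\varepsilon\cos\psi).\tag{4.1}$$
The first formula removes the term $\lambda\xi$:
$$W:=e^{\lambda t}\xi\sin^m\phi,\qquad\dot W=e^{\lambda t}\sin^m\phi\,\sin\psi\,(\gamma\mu-\varepsilon\cos\psi).\tag{4.2}$$

The second removes the term $\gamma\mu$. For $0<\psi\le\pi/2$ let
$$G(\psi)=\sin^{-m}\psi\int_0^\psi\sin^{m+1}r\,dr .$$
This function is positive and bounded, and $G'+mG\cot\psi=\sin\psi$. Hence $G'\le\sin\psi$ and
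$$\frac d{ds}\big(G(\psi)\sin^m\phi\big)=\sin^m\phi\,(G'\xi+\mu\sin\psi).$$
So, wherever $\psi<\pi/2$,
$$Y:=(\xi-\gamma G(\psi))\sin^m\phi,\qquad\dot Y=\sin^m\phi\,\big[(\lambda\sin\psi-\gamma G')\,\xi-\varepsilon\sin\psi\cos\psi\big],\tag{4.3}$$
and
$$\lambda\sin\psi-\gamma G'\ge(m-1)\beta\sin\psi>0.\tag{4.4}$$

Since $t<t_+$, the function $h$ is bounded, so $|\xi|\sin^m\phi\le C\sin^{m-1}\phi$. As $m>1$ and $\lambda>0$, it follows that
$$W\to0\text{ at both ends of the curve},\qquad Y\to0\text{ as }\sin\phi\to0.\tag{4.5}$$

**Proposition 4.1.** *Let $a>m$ and $b=b_*=a+m/a$. Then $\chi_0$ is the only minimizer. In particular, $S(a,b_*)=1$.*

*Proof.* Here $0<\beta<a/m$ and $\varepsilon=0$. A minimizer exists by Lemma 3.1. Suppose some minimizer differs from $\chi_0$, and consider its curve. By (4.2), $\dot W$ has the sign of $\cos\phi$.

*Step 1: $\xi>0$ everywhere.* The curve starts at $\phi=0$, so $W>0$ initially. Suppose $W$ has a first zero $s_*$. Then $\dot W(s_*)\le0$, so $\phi(s_*)\ge\pi/2$.

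At any point where $\phi\ge\pi/2$ and $W\le0$, we have $h=\xi+m\mu\le0$, and therefore
$$a\dot\phi=He^{\beta t}-h>0.$$
Hence $\phi>\pi/2$ and $W<0$ immediately after $s_*$. While these two inequalities hold, $\phi$ increases and $W$ decreases. So they hold up to the end of the curve, and $W$ stays negative and decreasing. This contradicts (4.5).

*Step 2: $\psi<\pi/2$ everywhere.* Where $\psi\ge\pi/2$, we have $h>0$, and so $m\dot\psi=h+(m-1)\xi>0$. If $\psi$ ever reaches $\pi/2$, it therefore increases strictly from then on, and eventually $\dot\phi\le-c<0$. The remaining length is then finite, so $t_->-\infty$ and $\phi\to0$ at the final end. Near that end $W$ is positive and increasing, contradicting (4.5).

*Step 3: conclusion.* By Step 2, $\phi$ increases to a limit $\phi_\infty$. Since $W>0$ and $W\to0$, we must have $\phi_\infty>\pi/2$. If $\phi_\infty<\pi$, then $t_-=-\infty$, and eventually
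$$\frac d{ds}(\psi+a\phi)=He^{\beta t}-(m-1)\cot\phi\,\sin\psi\ge c\sin\psi=-c\,\dot t .$$
This is impossible because $\psi+a\phi$ is bounded. Hence $\phi_\infty=\pi$, and $Y\to0$ at both ends. But $\dot Y>0$ by Step 1, (4.3) and (4.4). This is a contradiction. ∎

## 5. Just beyond the threshold

**Proposition 5.1.** *Let $a>m$. There are $\varepsilon_0,K>0$, depending only on $a$ and $m$, such that*
$$S(a,\,b_*+\varepsilon/a)\ge1-K\varepsilon^2\qquad(0<\varepsilon\le\varepsilon_0).$$

*Proof.* With $b=b_*+\varepsilon/a$ we have $a\beta-m=\varepsilon$, as in Section 4. For small $\varepsilon$, the number $\gamma$ is bounded below by a positive constant. Let $v$ be a minimizer. If $v=\chi_0$ there is nothing to prove. Otherwise consider its curve, and put
$$z=\frac{\sin\psi}{\sin\phi},\qquad\zeta=\sup z>0.$$
All constants below are independent of $\varepsilon$ and $v$.

**Step 1.** *For small $\varepsilon$, the curve is a graph $t=u(\phi)$ over all of $(0,\pi)$. Moreover $\zeta\to0$ as $\varepsilon\to0$, uniformly over minimizers.*

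It suffices to prove this along a subsequence of an arbitrary sequence of such minimizers with $\varepsilon\to0$. By Lemma 3.1 and Proposition 4.1, we may assume $v\to\chi_0$ and $\mathcal P(v)\to1$. Then $H\to a$. Lower semicontinuity on $(-\eta,\eta)$ gives
$$\mathcal P(v;\{|t|\ge\eta\})\to0\qquad\text{for each }\eta>0.\tag{5.1}$$
Along the curve, the measure $\mathcal P(v;\cdot)$ is $e^{at}F'(\phi)\,ds$. Define the flux $U=e^{at}F'(\phi)\sin\psi$. It tends to $0$ at both ends, and (3.1) gives
$$\dot U=e^{at}F'(\phi)\,(He^{\beta t}\cos\psi-a).\tag{5.2}$$

Let $\Gamma$ be the maximal initial arc on which $\psi<\pi/4$. It is nonempty by Proposition 3.2(4). It is a graph $t=u(\phi)$, $0<\phi<\phi_1$, with $u(0+)=t_+$ and $u'=-\tan\psi\in(-1,0)$. Either $\phi_1=\pi$ and $\Gamma$ is the whole curve, or $\phi_1<\pi$ and $\psi=\pi/4$ at $\phi_1$. Integrating (5.2) from the initial end gives
$$\sin\psi\le e^{a\pi}\,\vartheta\,\frac{F(\phi)}{F'(\phi)}\quad\text{on }\Gamma,\qquad\vartheta:=(He^{\beta t_+}-a)_+.\tag{5.3}$$

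We first bound $\phi_1$ from below. Suppose $\phi_1\le\pi/2$. Then (5.3) gives $c\le e^{\beta t_+}\phi_1$. By (2.2), $e^{au(\phi_1)}F(\phi_1)\le1$, so $e^{t_+}\le C\phi_1^{-m/a}$. Together these give $\phi_1^{\gamma/a}\ge c$. Thus in all cases $\phi_1\ge c_0>0$.

Next fix $\eta\in(0,c_0)$. If $t_+\ge2\eta$, the part of $\Gamma$ over $(0,\eta)$ lies in $\{t\ge\eta\}$ and has weighted length at least $F(\eta)$. By (5.1), this is eventually impossible. Hence $\limsup t_+\le0$ and $\vartheta\to0$.

Now (5.2) gives $|\dot U|\le Ce^{at}F'(\phi)$ on the whole curve. Integrating from the final end and using (3.2),
$$U\le C\,\mathcal P(v;(-\infty,t])\le Ce^{at}(1-F(\phi)).$$
Combined with (5.3), this yields
$$\sin\psi\le C\,\frac{\min\{\vartheta F(\phi),\,1-F(\phi)\}}{F'(\phi)}\quad\text{on }\Gamma.$$
The right side tends to zero uniformly. Indeed, for small $\eta$, the ratio $F/F'$ is bounded on $(0,\pi-\eta]$, while $(1-F)/F'\le\eta$ on $[\pi-\eta,\pi)$. So eventually $\phi_1=\pi$, and $\psi\to0$ uniformly.

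By Proposition 3.2, we then have $E_v=\{t<u(\phi)\}$, and so
$$\int e^{bu}\,d\nu=\mathcal V_b(v)=1.\tag{5.4}$$
Thus $u$ vanishes somewhere, and $u\to0$ uniformly. Now (5.2) gives $dU/d\phi=o(1)F'(\phi)$ uniformly. Integrating from the nearer endpoint,
$$\sin\psi\le o(1)\,\frac{\min\{F,1-F\}}{F'}\le o(1)\sin\phi .$$
This proves Step 1.

**Step 2.** *For small $\varepsilon$, we have $\zeta^2\le C\varepsilon$.*

We may assume $\varepsilon\le\zeta^2$. We have $u=O(\zeta)$, $\cos\psi=1+O(\zeta^2)$ and $\mu=z\cos\phi$. Direct differentiation and (4.2) give
$$\frac{dz}{d\phi}=\frac{\xi}{\sin\phi},\qquad\frac{dW}{d\phi}=e^{\lambda u}\,z\,\sin^{m+1}\phi\,\Big(\frac{\gamma z\cos\phi}{\cos\psi}-\varepsilon\Big).\tag{5.5}$$
Since $W$ vanishes at $0$ and $\pi$, integration from the nearer endpoint gives $|\xi|\le C\zeta^2\sin^2\phi$. The first equation in (5.5) then gives $z=\zeta+O(\zeta^2)$ on $(0,\pi)$. Inserting this in the second equation,
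$$\frac{dW}{d\phi}=\sin^{m+1}\phi\,\big(\gamma\zeta^2\cos\phi+O(\zeta^3)\big).$$
Integrating again from the nearer endpoint,
$$\xi=\Big(\frac{\gamma\zeta^2}{m+2}+O(\zeta^3)\Big)\sin^2\phi\ \ge\ c\,\zeta^2\sin^2\phi .$$
Now integrate (4.3) over the curve, using (4.4) and (4.5):
$$(m-1)\beta\int_0^\pi\xi\,\tan\psi\,\sin^m\phi\,d\phi\ \le\ \varepsilon\int_0^\pi\sin\psi\,\sin^m\phi\,d\phi .$$
The left side is at least $c\zeta^3$ and the right side is at most $C\varepsilon\zeta$. This proves Step 2.

**Step 3.** Let $g=e^{bu}$ and $r=b_*/b$, so that $0<1-r\le C\varepsilon$. By (5.4) and Step 2, $\int g\,d\nu=1$ and $|g-1|\le C\sqrt\varepsilon$. Taylor's formula gives
$$g^r\ge1+r(g-1)-C(1-r)(g-1)^2 .$$
Hence $\mathcal V_{b_*}(v)=\int g^r\,d\nu\ge1-C\varepsilon^2$. By Proposition 4.1 and (2.3),
$$S(a,b)=\mathcal P(v)\ge\mathcal V_{b_*}(v)^{a/b_*}\ge1-K\varepsilon^2 .\qquad∎$$

## 6. Proof of Theorem A

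Now let $a,b>0$ with $b\le b_*$. We may assume $P(E)<\infty$ and, by scaling, $E^\star=B_1\cap\Sigma$. Put $v=v_E$. Then
$$\mathcal V_b(v)=1,\qquad\frac{P(E)}{P(E^\star)}\ge\mathcal P(v),\qquad \mathcal A:=\mathcal A(E)=b\int e^{bt}|v-\chi_0|\,dt=2b\int_0^\infty e^{bt}v\,dt\le2.$$

We need a quantitative form of [1, Lemma 3.1]. For $b'>b$ and $r=b'/b$,
$$\mathcal V_{b'}(v)\ge1+\tfrac18\,r(r-1)\,\mathcal A^2.\tag{6.1}$$
To prove it, use the variable $y=e^{bt}$, so that $\mathcal V_{b'}(v)=\int_0^\infty ry^{r-1}v\,dy$. We have $\int_0^1v\,dy=1-\mathcal A/2$ and $\int_1^\infty v\,dy=\mathcal A/2$. Since $0\le v\le1$ and $y^{r-1}$ increases, the integral is smallest when the mass in each of these two intervals lies as far left as possible. Thus
$$\mathcal V_{b'}(v)\ge(1-\mathcal A/2)^r+(1+\mathcal A/2)^r-1 .$$
The second derivative of $(1-x)^r+(1+x)^r$ is at least $r(r-1)$ on $[0,1)$, which gives (6.1).

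**(a) $S(a,b_*)=1$ for every $a>0$.** For $a>m$ this is Proposition 4.1. For $a\le m$ we use Horiuchi's change of variable, as in [1].

Given $\tilde a>a$, put $\tilde v(t)=v(\tilde at/a)$ for $v\in\mathcal X$. Then $\mathcal V_{q\tilde a}(\tilde v)=\mathcal V_{qa}(v)$ for all $q>0$. The functional $\mathcal P$ with parameter $\tilde a$, evaluated at $\tilde v$, equals
$$Q_{\tilde a}(v):=\int e^{at}\,d\big|\big(\tfrac a{\tilde a}J(v)\,dt,\ Dv\big)\big|\ \le\ \mathcal P(v).\tag{6.2}$$
For $\tilde a>m$ and $q=1+m/\tilde a^2$, Proposition 4.1 gives $\mathcal P(v)\ge\mathcal V_{qa}(v)^{1/q}$. Let $\tilde a\downarrow m$ and apply Fatou's lemma. This proves (a), and hence (1.1) for $b=b_*$.

**(b) The case $b<b_*$.** By (a), (2.3) and (6.1),
$$\mathcal P(v)\ge\mathcal V_{b_*}(v)^{a/b_*}\ge1+c\,\mathcal A^2.$$

**(c) The case $b=b_*$, $a>m$ (that is, $k>0$).** Apply (2.3), Proposition 5.1 and (6.1) with $b'=b_*+\varepsilon/a$. After decreasing $\varepsilon_0$ if necessary, we get, for all $0<\varepsilon\le\varepsilon_0$,
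$$\mathcal P(v)\ge(1-K\varepsilon^2)(1+c_1\varepsilon\mathcal A^2)\ge1+c_1\varepsilon\mathcal A^2-2K\varepsilon^2 ,$$
where $c_1=c_1(a,m)>0$. If $\mathcal A>0$, choose $\varepsilon=\eta\mathcal A^2$ with $\eta=\min\{\varepsilon_0/4,\,c_1/(4K)\}$. This gives
$$\mathcal P(v)\ge1+\tfrac12c_1\eta\,\mathcal A^4 .$$

**(d) The case $b=b_*$, $a<m$ (that is, $k<0$).** Here $b=a+a/m$. Let $\delta=\mathcal P(v)-1\ge0$. Since $\mathcal A\le 2$, we may assume $\delta\le1$.

Put $X=\int e^{at}J(v)\,dt$. By (a) with parameter $m$, the quantity in (6.2) satisfies $Q_m(v)\ge1$. Minkowski's inequality gives
$$\mathcal P(v)^2\ge Q_m(v)^2+(1-a^2/m^2)X^2 ,$$
so $X\le C\sqrt\delta$.

For $y\in(0,1)$ define
$$d_y=b\int e^{bt}\,|1_{\{v>y\}}-v|\,dt,\qquad T_y=\operatorname{ess\,sup}\{t:v(t)>y\}\in[-\infty,\infty).$$
By (2.1) and the bound $v\le2e^{-at}$,
$$\int_0^1d_y\,dy=2b\int e^{bt}v(1-v)\,dt\le CX\le C\sqrt\delta .$$
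The coarea formula gives
$$\int_0^1e^{aT_y}\,dy\le\int e^{at}\,d|Dv|\le1+\delta.$$
Also $e^{bT_y}\ge\mathcal V_b(1_{\{v>y\}})\ge1-d_y$. Since $a<b$, this implies $e^{aT_y}\ge1-d_y$. Therefore
$$\int_0^1\big[(e^{aT_y}-1)_++d_y\big]\,dy\le\delta+2\int_0^1d_y\,dy\le C\sqrt\delta .$$
Choose $y$ for which the integrand is at most $C\sqrt\delta$. Then
$$\frac{\mathcal A}2=b\int_0^\infty e^{bt}v\,dt\le(e^{bT_y}-1)_++d_y\le C\sqrt\delta .$$

The only case not covered by (b)–(d) is $a=m$, $b=b_*$, that is, $k=l=0$. There only (1.1) is asserted, and it follows from (a). All constants depend only on $a,b,m$. ∎

## 7. Proofs of Theorem B and Corollary C

Suppose $\Sigma$ contains a line, say in direction $e_1$. Then $\Sigma$ is invariant under translation along $e_1$. So is $w$, because a positive concave function on a line is constant. Consequently the angle $\phi=\arccos\theta_1$ has distribution $\nu$ under $\sigma$. Also $|\nabla\phi|=1$ on $M$ away from $\pm e_1$, and
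$$\int\cos^2\phi\,d\nu=\frac1D,\qquad\int\sin^2\phi\,d\nu=\frac mD .$$

*Proof of Theorem B.* For $E_\eta=\{t<\eta\cos\phi\}$ we have
$$P(E_\eta)=Z\int e^{a\eta\cos\phi}\sqrt{1+\eta^2\sin^2\phi}\;d\nu,\qquad bV(E_\eta)=Z\int e^{b\eta\cos\phi}\,d\nu .$$
Both are smooth even functions of $\eta$. Hence, locally uniformly in $b$,
$$\frac{P(E_\eta)}{P(E_\eta^\star)}=1+\frac{m-a\beta}{2D}\,\eta^2+O(\eta^4).\tag{7.1}$$
The radius of $E_\eta^\star$ is $1+O(\eta^2)$, so $\mathcal A(E_\eta)$ is comparable to $|\eta|$. Since $a\beta=m$ when $k>0$ and $l=l_*(k)$, this proves (2).

If $k>0$ and $l>l_*(k)$, then $a\beta-m=a(l-l_*(k))>0$, and (7.1) gives $\mathcal I(k,l)<1$. Taking $\eta^2$ to be a small fixed multiple of $l-l_*(k)$ gives the lower bound in (3). The upper bound follows from $\mathcal I(k,l)\ge S(a,b)$ and Proposition 5.1.

If $k\le0$ and $l>l_*(k)$, we argue as in [1, Lemma 4.1]. For the sets $B_1(Re_1)\cap\Sigma$, the quotient $P/V^{a/b}$ is comparable to $R^{k-la/b}$, which tends to $0$ as $R\to\infty$. Together with Theorem A, this proves (1). ∎

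*Proof of Corollary C.* Choose $k$ and $l$ so that $a=(1+q/p')\tau$ and $b=q\tau$. Then
$$\beta=(q/p-1)\tau,\qquad a/\beta=n-1,\qquad pk+(1-p)l=p\tau+p-D .$$
The hypothesis $n\ge D$ says $\beta\le a/m$, and (1.3) says $a\beta\le m$. In the variable $\rho=|x|^\beta$, the quotient $\mathcal Q$ is a constant multiple of
$$\frac{\iint\big(f_\rho^2+\beta^{-2}\rho^{-2}|\nabla_\theta f|^2\big)^{p/2}\rho^{n-1}\,d\rho\,d\sigma}{\big(\iint|f|^q\rho^{n-1}\,d\rho\,d\sigma\big)^{p/q}} .$$
By Bliss' inequality [3], its minimum over radial functions vanishing at infinity is attained at $f_0(\rho)=(1+\rho^{p'})^{1-n/p}$. The function $f_0$, and the functions $f_\eta$ below, satisfy $\iint|f|^p\rho^{n-1-p}\,d\rho\,d\sigma<\infty$. So they can be cut off near $0$ and $\infty$ with an arbitrarily small change in $\mathcal Q$.

Assume (1.3). Then (1.1) holds for every admissible $(\Sigma,w)$. The standard coarea and Hölder argument [1, Theorem 7.1] turns (1.1) into the Pólya–Szegő inequality: radial decreasing rearrangement with respect to $|x|^lw\,dx$ does not increase $\int|\nabla f|^p|x|^{pk+(1-p)l}w\,dx$. The rearrangement preserves the denominator of $\mathcal Q$. This proves the first assertion.

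Now suppose $\Sigma$ contains a line and $a\beta>m$. We verify the analogue of the instability found in [6]. Let $f_\eta=f_0((\rho-\eta\cos\phi)_+)$, and put
$$I_j=\int_0^\infty|f_0'|^pr^{n-1-j}\,dr,\qquad L_j=\int_0^\infty f_0^q\,r^{n-1-j}\,dr\qquad(j=0,2).$$
Substitute $r=\rho-\eta\cos\phi$. Since $n>\max\{2,p\}$, the region $r<2|\eta|$ contributes $O(|\eta|^n)=o(\eta^2)$. On the rest, Taylor expansion and dominated convergence apply. The upper and lower integrals in the quotient are therefore
$$I_0+\frac{\eta^2}{2D}\Big[(n-1)(n-2)+\frac{pm}{\beta^2}\Big]I_2+o(\eta^2)\qquad\text{and}\qquad L_0+\frac{\eta^2}{2D}(n-1)(n-2)L_2+o(\eta^2).$$
The Euler–Lagrange equation of $f_0$ is
$$-(r^{n-1}|f_0'|^{p-2}f_0')'=(I_0/L_0)\,r^{n-1}f_0^{q-1}.$$
Multiplying by $f_0'/r$ and integrating gives
$$(n-2+p)\,\frac{I_2}{I_0}=\frac pq\,(n-2)\,\frac{L_2}{L_0}.$$
Hence
$$\frac{\mathcal Q(f_\eta)}{\mathcal Q(f_0)}=1+\frac{p\,I_2}{2D\beta^2I_0}\,(m-a\beta)\,\eta^2+o(\eta^2),$$
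which is less than $1$ for small $\eta\ne0$. ∎
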